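\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{COROLLARY}{Corollary}[section]
\newcommand{\qed}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newenvironment{PROOF}{\par\noindent{\bf Proof}.}{\qed}
\newenvironment{REMARK}{\par\noindent{\bf Remark.}}{\qed}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\large\textbf{VALIDITY OF THE ILDM METHOD}} \\[1ex]
{\large\textbf{FOR REACTION MECHANISMS}} \\[1ex]
{\large\textbf{WITH ARBITRARY RATE CONSTANTS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
The method of intrinsic low-dimensional manifolds (ILDMs) reduces a system of kinetics equations wherever its Jacobian has a spectral gap. Its accuracy is known for fast-slow systems in the limit $\eps\downarrow0$ [H.~G.~Kaper and T.~J.~Kaper, \emph{Physica D} \textbf{165} (2002) 66--93], but a given mechanism contains no $\eps$. This article gives conditions under which the method is valid for a given mechanism. Every error bound is a bound on the relative error in each species. Its constant does not depend on the rate constants or on the fastest time scale.

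Suppose that the fast and slow eigenvalues are separated by a factor greater than two, that the fast modes are damped at a rate at least $\omega$, and that the control coefficients are bounded at rates above $\omega$. Then near every slowly moving state there is an attracting invariant manifold. It differs from the ILDM by $\mathcal O(\nu^2)$, where $\nu\omega$ is the largest relative rate of change of a concentration. The factor two is sharp. The bound on the control coefficients is necessary for the state to be stable under small changes of the rate constants.

The control coefficients are shown to be bounded in terms of the stoichiometry alone whenever the fast fluxes are complex balanced. For closed reactors with concentrations in a fixed positive range, this yields an unconditional result: at time $t$, every solution lies within $C/(\omega t)^2$ of the ILDM, for all rate constants.

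For general mechanisms, eigenvalues do not suffice. A five-species mechanism is given whose spectral gap is arbitrarily large and whose ILDM is followed by no solution, for an open set of rate constants.

\noindent\textbf{AMS Classification (MSC2020).}
Primary: 80A30, 34C45. Secondary: 92C45, 34E15, 37D10.
\end{small}

\section{Introduction and Summary of Results}\label{s-intro}

The rate constants of a detailed reaction mechanism are spread over many orders of magnitude, and so are the concentrations of its species. The ILDM method of Maas and Pope~\cite{MP} and the computational singular perturbation method~\cite{LG} deal with such a mechanism through its Jacobian. Where the eigenvalues fall into a fast and a slow group, the state is taken to lie on a manifold on which the fast modes are exhausted.

The rigorous theory of these methods rests on Fenichel's theorem~\cite{Fen}. For the system $\dot y=f(y,z)$, $\eps\dot z=g(y,z)$, the ILDM tends to the critical manifold as $\eps\downarrow0$~\cite{RMW}. Kaper and Kaper~\cite{KK} showed that it differs from the slow manifold by $\mathcal O(\eps^2)$ and computed the leading term. Later work covers methods of higher order~\cite{ZKK,KBS}, nonstandard forms~\cite{LW}, several small parameters~\cite{CT}, and the search for small parameters in a network~\cite{GWZ,ESW}. These results concern a prescribed family of systems in a limit, and their constants depend on the family. For linear networks with well-separated constants, a theory free of this restriction is given in Ref.~\cite{GR}.

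The method is used in a different situation. The mechanism is fixed, it has many time scales, and the gap may be modest. Ref.~\cite[Section~10.1]{KK} leaves this situation open, and the review~\cite{Gor} describes the use of Jacobian eigenspaces in it as a heuristic. General persistence theorems such as that of Ref.~\cite{BLZ} do not settle the matter. Their thresholds involve the size of the derivatives of the vector field, which is set by the fastest reaction. Moreover, an absolute error bound says nothing about a radical whose concentration is smaller than the bound.

The present article treats this situation. We call $\max_i|\dot x_i/x_i|$ the \emph{speed} of a state $x$, and we measure all distances in relative terms. The results are as follows.

\begin{description}
\item[General Mechanisms.]
(i)~Suppose that a state has a spectral gap of a factor greater than two below the rate $\omega$, that its control coefficients are bounded at rates above $\omega$, and that its speed $\nu\omega$ is small compared with $\omega$. Then there is an attracting invariant manifold nearby, and the error of the ILDM is at most $C\nu^2$ (Theorem~\ref{t-main}). The hypotheses are checked by linear algebra at the one state. \\[1ex]
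(ii)~Given the gap, the control coefficients are bounded if and only if the state is not displaced abruptly by a small change of one rate constant (Theorem~\ref{t-conv}).
\item[Balanced Mechanisms.]
(i)~If the fast fluxes are complex balanced, the control coefficients are bounded in terms of the stoichiometry alone (Theorem~\ref{t-bal}). This covers partial equilibria, catalytic cycles far from equilibrium, and all parameter regimes of the Michaelis--Menten--Henri model. \\[1ex]
(ii)~In a closed reactor with concentrations in a fixed positive range, the error of the ILDM at time $t$ is at most $C/(\omega t)^2$, whatever the rate constants (Theorem~\ref{t-closed}).
\item[Failure of the Eigenvalue Test.]
There is a mass-action mechanism with a slowly moving ILDM, real eigenvalues, and an arbitrarily large gap, such that no solution stays within any fixed factor of the ILDM. The failure persists when the rate constants are varied independently (Theorem~\ref{t-ghost}).
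\end{description}

\begin{REMARK}
Several tools are borrowed. The invariant manifold is obtained by the Lyapunov--Perron method. Estimating the nonlinearity through a transfer function is familiar from the work of Smith~\cite{Sm} and Miklav\v ci\v c~\cite{Mik}. The transfer function used here is the matrix of frequency-dependent control coefficients~\cite{Ing}. Theorem~\ref{t-bal} is a nonsymmetric relative of the bound on scaled projections due to Dikin, Stewart, and Todd~\cite{St,To}. The free energy has been used to obtain fast-reaction limits, for example in Ref.~\cite{MPS}. Spurious ILDMs have been reported before~\cite{BGG}, and the example given here is modeled on the peaking phenomenon of control theory~\cite{SK}.
\end{REMARK}

Section~\ref{s-frame} states the hypotheses, and Section~\ref{s-lin} derives their linear consequences. The general case is treated in Section~\ref{s-main}, balanced fluxes in Section~\ref{s-bal}, and closed reactors in Section~\ref{s-closed}. Sections~\ref{s-MMH} and~\ref{s-ghost} contain the two examples. Section~\ref{s-disc} discusses the sharpness and the limits of the results.

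\section{Reaction Mechanisms in Relative Variables}\label{s-frame}

A mechanism with $N$ species and $R$ reactions is described by
\begin{equation}\label{kin}
  \dot x=F(x)=\Gamma v(x),\qquad x\in(0,\infty)^N .
\end{equation}
Here $\Gamma$ is the stoichiometric matrix and $v_j(x)>0$ is the rate of reaction $j$. A reversible reaction counts as two reactions.

Order the eigenvalues of $DF(x)$ by decreasing real part, and suppose that the $m$th real part exceeds the next. The \emph{slow subspace} at $x$ is spanned by the generalized eigenvectors of the first $m$ eigenvalues. The $m$-dimensional \emph{ILDM} is the set of states $x$ at which $F(x)$ belongs to the slow subspace~\cite{MP}.

Fix a state $x$, and write the nearby states as $x_i(1+u_i)$. This change of variables is affine, so it preserves the ILDM. Equation~(\ref{kin}) becomes
\begin{equation}\label{rel}
  \dot u=B\varphi(u),\qquad
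  B_{ij}=\frac{\Gamma_{ij}v_j(x)}{x_i},\qquad
  \varphi_j(u)=\frac{v_j(x(1+u))}{v_j(x)} .
\end{equation}
We use the maximum norm and the norms it induces, and we call $|u|$ the \emph{relative distance} from $x$. We assume that $\varphi$ and its derivatives up to order three are continuous and bounded by a constant $L$ for $|u|\le\frac12$. For mass-action kinetics, $\varphi_j(u)=\prod_i(1+u_i)^{\alpha_{ji}}$, and $L$ depends only on the reaction orders $\alpha_{ji}$. All rate constants and concentrations are then contained in $B$, and no bound on $B$ is assumed.

Put
\[
  A=D\varphi(0),\quad J=BA,\quad b=B\varphi(0),\quad
  n(u)=\varphi(u)-\varphi(0)-Au .
\]
The matrix $J$ is similar to $DF(x)$, the number $|b|$ is the speed of $x$, and
\begin{equation}\label{rel2}
  \dot u=b+Ju+Bn(u).
\end{equation}
The \emph{control coefficients} at the rate $\lambda$ are the entries of
\begin{equation}
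  G(\lambda)=(\lambda-J)^{-1}B .
\end{equation}
They give the relative response of each concentration to a relative change of each rate constant that grows like $e^{\lambda t}$.

Let $\theta\in(0,\frac12]$ and $K\ge1$ be fixed. For a rate $\omega>0$, we consider two hypotheses.
\begin{description}
\item[(H1)] Every eigenvalue $\lambda$ of $J$ is either \emph{slow} or \emph{fast}, meaning, respectively,
\[
  |\lambda|\le\tfrac12(1-\theta)\,\omega
  \qquad\mbox{or}\qquad
  \re\lambda\le-\max(\omega,\theta|\lambda|).
\]
\item[(H2)] $\|G(\lambda)\|\le K$ for all real $\lambda\ge\omega$.
\end{description}
We write $m$ for the number of slow eigenvalues, $P$ for their spectral projection, and $Q=I-P$. On $\ran Q$, the symbol $J^{-1}$ denotes the inverse of the restriction of $J$. In Sections~\ref{s-lin} and~\ref{s-main}, positive constants $c$ and $C$ depend only on $N$, $R$, $L$, $\theta$, and $K$.

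\begin{REMARK}
Hypothesis (H2) can also be read as a statement about eigenvalues. Changing the order $A_{ji}$ by $\eta$ multiplies $\det(\lambda-J)$ by $1-\eta G_{ij}(\lambda)$. Hence the entries of $G$ are bounded by $K$ on $[\omega,\infty)$ if and only if no change of a single reaction order by less than $1/K$ creates a real eigenvalue $\lambda\ge\omega$.
\end{REMARK}

\section{The Linearized Kinetics}\label{s-lin}

Hypothesis (H2) involves only real rates and says nothing explicit about eigenvectors. The first lemma extends it to the complex plane. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $J$.

\begin{LEMMA}\label{l-int}
Suppose that $\|G(\lambda)\|\le K$ for all real $\lambda\ge\omega'>0$. Then, for every complex $\lambda$ outside the spectrum of $J$,
\begin{equation}\label{int}
  \|G(\lambda)\|\le C_NK\prod_{l=1}^N\frac{\varrho+|\lambda_l|}{|\lambda-\lambda_l|},
  \qquad \varrho=\max(|\lambda|,\omega').
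\end{equation}
\end{LEMMA}

\begin{PROOF}
The function $\det(\zeta-J)\,G(\zeta)$ is a matrix polynomial in $\zeta$ of degree less than $N$. On $[\varrho,2\varrho]$, its norm is at most $2^NK\prod_l(\varrho+|\lambda_l|)$. Lagrange interpolation at $N$ equally spaced points of this interval gives the same bound on the disk $|\zeta|\le\varrho$, up to a factor that depends only on $N$.
\end{PROOF}

In the rest of this section we assume (H1) and (H2) and choose the unit of time so that $\omega=1$. Put
\[
  a_0=\tfrac12-\tfrac38\theta,\qquad a=\tfrac12-\tfrac14\theta,\qquad
  \beta=1-\tfrac14\theta,\qquad \beta_0=1-\tfrac18\theta .
\]
Then $\frac12(1-\theta)<a_0<a<2a<\beta<\beta_0<1$.

\begin{LEMMA}\label{l-exp}
We have
\begin{align}
  \|e^{tJ}P\|+\|e^{tJ}PB\|&\le Ce^{a_0|t|},\quad t\in\mathbb R,\label{slow}\\
  \|e^{tJ}Q\|&\le Ce^{-\beta_0t},\quad t\ge0,\label{fast}\\
  \int_0^\infty e^{\beta t}\|e^{tJ}QB\|\,dt&\le C.\label{L1}
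\end{align}
In particular, $P$, $PB$, $PJ$, $J^{-1}Q$, and $J^{-1}QB$ have norms at most $C$.
\end{LEMMA}

\begin{PROOF}
We use Eq.~(\ref{int}) with $\omega'=1$ and the identity
\begin{equation}\label{res}
  (\lambda-J)^{-1}=\lambda^{-1}\bigl(I+G(\lambda)A\bigr).
\end{equation}
On the circle $|\lambda|=a_0$, every factor in Eq.~(\ref{int}) is at most $12/\theta$. Cauchy's formula on this circle gives Eq.~(\ref{slow}).

For each fast eigenvalue put $\mu_l=|\re\lambda_l|\ge1$, and let $D$ be the union of the disks $|\lambda-\lambda_l|<\theta\mu_l/8$. On $\partial D$ we have $|\lambda|\ge\frac{15}{16}$, and $|\lambda-\lambda_l|\ge\theta^2|\lambda_l|/8$ for every fast $\lambda_l$. Hence every factor in Eq.~(\ref{int}) is bounded, and $\|G\|\le C$ on $\partial D$. The part of $\partial D$ on the $l$th circle has length at most $\mu_l$ and lies in the half-plane $\re\lambda\le-\beta_0\mu_l$. Cauchy's formula and Eq.~(\ref{res}) give
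\[
  \|e^{tJ}QB\|\le C\sum_l\mu_le^{-\beta_0\mu_lt},\qquad
  \|e^{tJ}Q\|\le C\sum_le^{-\beta_0\mu_lt}.
\]
The second estimate is Eq.~(\ref{fast}). The first implies Eq.~(\ref{L1}), because $\beta_0\mu_l-\beta\ge\theta\mu_l/8$. Finally, $PJ=PBA$ and $J^{-1}Q=-\int_0^\infty e^{tJ}Q\,dt$.
\end{PROOF}

Equation~(\ref{L1}) is the source of the uniformity in the fastest time scale. The matrix $B$ may be arbitrarily large, but the time integral of its effect is not.

For continuous functions on $(-\infty,0]$, define $\|f\|_\mu=\sup_{t\le0}e^{\mu t}|f(t)|$ and
\[
  (\mathcal Tf)(t)=\int_0^te^{(t-s)J}PBf(s)\,ds+\int_{-\infty}^te^{(t-s)J}QBf(s)\,ds .
\]

\begin{LEMMA}\label{l-LP}
Let $a\le\mu\le\beta$ and $\|f\|_\mu<\infty$.

(i) $\|\mathcal Tf\|_\mu\le C\|f\|_\mu$. A function $w$ with $\|w\|_\mu<\infty$ solves $\dot w=Jw+Bf$ if and only if $w=e^{tJ}Pw(0)+\mathcal Tf$.

(ii) Let $M(t)$ be a continuous matrix function with $\|M(t)\|\le M_0\le c$. For each $p\in\ran P$, the problem
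\begin{equation}\label{lin}
  \dot w=Jw+B\bigl(M(t)w+f\bigr),\qquad Pw(0)=p,
\end{equation}
has exactly one solution with $\|w\|_\mu<\infty$. It satisfies
\[
  \|w\|_\mu\le C\bigl(|p|+\|f\|_\mu\bigr),\qquad
  |Qw(0)|\le C\bigl(M_0|p|+\|f\|_\mu\bigr).
\]
\end{LEMMA}

\begin{PROOF}
The bound on $\mathcal T$ follows from Eqs.~(\ref{slow}) and~(\ref{L1}). The function $\mathcal Tf$ solves the equation, and $P(\mathcal Tf)(0)=0$. By Eq.~(\ref{fast}), a homogeneous solution of finite norm has no component in $\ran Q$. This proves (i). By (i), Eq.~(\ref{lin}) is equivalent to $w=e^{tJ}p+\mathcal T(Mw+f)$. The right member is a contraction in $w$ if $c$ is small, and (ii) follows.
\end{PROOF}

\section{Accuracy of the ILDM --- General Case}\label{s-main}

\begin{THEOREM}\label{t-main}
There are positive constants $r$, $\nu_0$, and $C$, depending only on $N$, $R$, $L$, $\theta$, and $K$, with the following property. Suppose that $x$ satisfies (H1) and (H2) and that $\nu=|b|/\omega\le\nu_0$. Let
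\[
  \mathcal U=\{u:\ |Pu|\le r,\ |Qu|\le r\}.
\]
Then there are maps $h$ and $\psi$ from $\{p\in\ran P:|p|\le r\}$ to $\ran Q$, with graphs in $\mathcal U$ and $|h(p)|+|\psi(p)|\le C(\nu+|p|)$, such that the following statements hold.

(i) The graph of $h$ is a locally invariant $C^1$ manifold. For a solution that stays in $\mathcal U$ during $[0,t]$, the distance $d=|Qu-h(Pu)|$ satisfies
\begin{equation}\label{attr}
  d(t)\le Ce^{-(1-\theta/4)\omega t}d(0).
\end{equation}

(ii) The $m$-dimensional slow subspace is defined throughout $\mathcal U$, and the part of the ILDM in $\mathcal U$ is the graph of $\psi$.

(iii) Put $\nu(p)=|B\varphi(p+\psi(p))|/\omega$. Then $\nu(p)\le C(\nu+|p|)$, and
\begin{equation}\label{err}
  |h(p)-\psi(p)|\le C\nu(p)^2 .
\end{equation}

(iv) If $x$ lies on the ILDM, then $\psi(0)=0$ and
\begin{equation}\label{lead}
  h(0)=\frac12\int_0^\infty e^{sJ}QB\,D^2\varphi(0)\bigl(u_b(-s),u_b(-s)\bigr)\,ds
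  +\mathcal O(\nu^{2+\theta/2}),
\end{equation}
where $u_b(t)=\int_0^te^{\tau J}b\,d\tau$.
\end{THEOREM}

\begin{PROOF}
Take $\omega=1$. Let $\chi$ be a smooth function that equals $1$ for $|u|\le2$ and $0$ for $|u|\ge3$, and put $\tilde n(u)=\chi(u/r)n(u)$, with $r\le\frac16$. Then
\[
  |\tilde n(u)|\le C|u|^2,\qquad \|D\tilde n\|\le Cr,\qquad \|D^2\tilde n\|\le C .
\]
In the first four steps the constants do not depend on $r$. We take $r$ small and then $\nu_0$ small compared with $r$. The modified system
\begin{equation}\label{mod}
  \dot u=b+Ju+B\tilde n(u)
\end{equation}
coincides with Eq.~(\ref{rel2}) on $\mathcal U$.

\noindent\textbf{Step 1. The invariant manifold.}
The function
\[
  u_b(t)=\int_0^te^{\tau J}Pb\,d\tau-J^{-1}Qb
\]
solves $\dot u=b+Ju$, and $\|u_b\|_a\le C\nu$. By Lemma~\ref{l-LP}, the solutions of Eq.~(\ref{mod}) with $\|u\|_a<\infty$ and $Pu(0)=p$ are the fixed points of
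\begin{equation}\label{fix}
  u=e^{tJ}p+u_b+\mathcal T\tilde n(u).
\end{equation}
The right member is a contraction with constant $Cr$. So there is exactly one fixed point $u(\cdot\,;p)$. It is Lipschitz in $p$, and $\|u(\cdot\,;p)\|_a\le C(\nu+|p|)$. Define $h(p)=Qu(0;p)$. Then
\[
  |h(p)|\le C(\nu+r|p|),\qquad |h(p)-h(p')|\le Cr|p-p'| .
\]
The graph of $h$ consists of the points whose backward orbits have finite norm $\|\cdot\|_a$, so it is invariant under Eq.~(\ref{mod}).

Let $w$ solve Eq.~(\ref{lin}) with $M(t)=D\tilde n(u(t;p))$, $f=0$, and $Pw(0)=p'-p$. Then $u(\cdot\,;p')-u(\cdot\,;p)-w$ solves Eq.~(\ref{lin}) with zero data and $\|f\|_{2a}\le C|p'-p|^2$. Hence $h$ has a first-order expansion with a uniformly quadratic remainder, and $h$ is $C^1$.

\noindent\textbf{Step 2. Attraction.}
Let $u$ solve Eq.~(\ref{mod}) on $[0,T]$, and let $\bar u$ be the solution on the graph with $P\bar u(T)=Pu(T)$. With $w=u-\bar u$ and $f=\tilde n(u)-\tilde n(\bar u)$,
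\[
  w(t)=e^{tJ}Qw(0)+\int_0^te^{(t-s)J}QBf\,ds-\int_t^Te^{(t-s)J}PBf\,ds .
\]
Let $W=\max_{[0,T]}e^{\beta t}|w(t)|$. Lemma~\ref{l-exp} gives $W\le C|Qw(0)|+CrW$. The Lipschitz bound on $h$ gives $|Qw(0)|\le d(0)+CrW$. Thus $W\le Cd(0)$. Since $d(T)=|w(T)|$, Eq.~(\ref{attr}) follows.

\noindent\textbf{Step 3. The ILDM.}
Fix $u\in\mathcal U$, and apply Lemma~\ref{l-LP} with $f=0$ and the constant matrix $M=Dn(u)$. Equation~(\ref{lin}) is then the linear flow of the Jacobian $J+BDn(u)$ at $u$. The initial values of its solutions of finite norm $\|\cdot\|_\mu$ form the graph of a linear map $S(u):\ran P\to\ran Q$. By uniqueness, this graph is the same for all $\mu\in[a,\beta]$. Therefore the Jacobian at $u$ has $m$ eigenvalues with real part at least $-a$, the others have real part at most $-\beta$, and the graph of $S(u)$ is the slow subspace. The lemma, applied also to the difference of two solutions, gives
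\[
  S(0)=0,\qquad \|S(u)\|\le Cr,\qquad \|S(u)-S(u')\|\le C|u-u'| .
\]

The ILDM is given by $QB\varphi(u)=S(u)PB\varphi(u)$. We have
\begin{equation}\label{resid}
  J^{-1}\bigl(QB\varphi(u)-S(u)PB\varphi(u)\bigr)=Qu-\Psi(u),
\end{equation}
where
\[
  \Psi(u)=-J^{-1}Qb-J^{-1}QBn(u)+J^{-1}S(u)PB\varphi(u).
\]
By Lemma~\ref{l-exp}, the map $PB\varphi$ has Lipschitz constant $C$, and $|PB\varphi(u)|\le C(\nu+|u|)$. Hence $\Psi$ has Lipschitz constant $C(r+\nu)\le\frac14$ on $\mathcal U$, and $|\Psi(0)|\le C\nu$. For $|p|\le r$, the equation $q=\Psi(p+q)$ thus has exactly one solution $q=\psi(p)$ with $|q|\le r$, and $|\psi(p)|\le C(\nu+|p|)$. This proves (ii). On the ILDM, $B\varphi=(I+S)PB\varphi$, which gives the bound on $\nu(p)$.

\noindent\textbf{Step 4. The error.}
Let $u=u(\cdot\,;p)$, $y=\dot u$, and $V=|Py(0)|\le C(\nu+r)$. By Eq.~(\ref{mod}), $\|y\|_a$ is finite, and $y$ solves Eq.~(\ref{lin}) with $M(t)=D\tilde n(u(t))$ and $f=0$. Hence
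\[
  |y(t)|\le CVe^{a|t|},\qquad |u(t)-u(0)|\le CVe^{a|t|},\qquad t\le0 .
\]
The function $y$ also solves Eq.~(\ref{lin}) with the constant matrix $M=Dn(u(0))$ and
\[
  f=\bigl(D\tilde n(u(t))-D\tilde n(u(0))\bigr)y,\qquad \|f\|_{2a}\le CV^2 .
\]
Since $2a<\beta$, Lemma~\ref{l-LP} applies with $\mu=2a$. Subtracting the solution with $f=0$ and the same slow data, we obtain
\[
  |Qy(0)-S(u(0))Py(0)|\le CV^2 .
\]
By Eq.~(\ref{resid}), $|h(p)-\Psi(p+h(p))|\le CV^2$. Because $\Psi$ is a contraction, $|h(p)-\psi(p)|\le CV^2$. The Lipschitz bound on $PB\varphi$ now gives $V\le C\nu(p)+CV^2$. As $V$ is small, $V\le C\nu(p)$, and Eq.~(\ref{err}) follows.

\noindent\textbf{Step 5. The leading term.}
Now $r$ is fixed. If $x$ lies on the ILDM, then $Qb=0$ and $\psi(0)=0$. For $u=u(\cdot\,;0)$, Eq.~(\ref{fix}) gives $\|u\|_a\le C\nu$, $\|u-u_b\|_{2a}\le C\nu^2$, and
\[
  h(0)=\int_0^\infty e^{sJ}QB\,\tilde n(u(-s))\,ds .
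\]
With $z=\nu e^{as}$, Taylor's formula yields
\[
  \bigl|\tilde n(u(-s))-\tfrac12D^2\varphi(0)(u_b(-s),u_b(-s))\bigr|
  \le C\min(z^2,z^3)\le Cz^{2+\theta/2}.
\]
Since $(2+\theta/2)a\le\beta$, Eq.~(\ref{lead}) follows from Eq.~(\ref{L1}).
\end{PROOF}

\begin{REMARK}
The proof applies to any system of the form $\dot u=B\varphi(u)$. The fast-slow system of Ref.~\cite{KK} is the case $B=\diag(I,\eps^{-1}I)$, $\varphi=(f,g)$, $\omega=c/\eps$. There $u_b(-s)\approx-sb$, so the integral in Eq.~(\ref{lead}) reduces to $-J^{-3}QB\,D^2\varphi(0)(b,b)$. To leading order this is $\eps^2(D_zg)^{-2}(D^2h_0)(f,f)$, where $z=h_0(y)$ is the critical manifold. This is the curvature term found in Ref.~\cite{KK}.
\end{REMARK}

The first corollary expresses the error through the ratio of the eigenvalues. The second applies along an entire trajectory.

\begin{COROLLARY}\label{c-ratio}
Let $x$ be a point of the ILDM that satisfies (H1). Suppose that its slow eigenvalues have modulus at most $\sigma$ and that $\|G(\lambda)\|\le K$ for all $\lambda\ge2\sigma>0$. If $\sigma/\omega\le c$, then Theorem~\ref{t-main} applies and $|h(0)|\le C(\sigma/\omega)^2$.
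\end{COROLLARY}

\begin{PROOF}
Apply Eq.~(\ref{int}) with $\omega'=2\sigma$. On the circle $|\lambda|=2\sigma$, every factor is at most $3$. Cauchy's formula gives $\|PB\|\le C\sigma$. Since $b=Pb=PB\varphi(0)$, we have $\nu\le C\sigma/\omega$.
\end{PROOF}

\begin{COROLLARY}\label{c-traj}
Let $0<\nu\le c$. Suppose that a solution has speed at most $\nu\omega$ during $[t-2\omega^{-1}\log(1/\nu),\,t]$ and that $x(t)$ satisfies (H1) and (H2). Then $x(t)$ lies within relative distance $C\nu^2$ of the ILDM and of the invariant manifold of Theorem~\ref{t-main}.
\end{COROLLARY}

\begin{PROOF}
Use the relative variables at $x(t)$. During the interval, $|u|\le C\nu\log(1/\nu)$, so the solution stays in $\mathcal U$, and initially $d\le C\nu\log(1/\nu)$. By Eq.~(\ref{attr}), the final value satisfies $|h(0)|\le C\nu^{11/4}\log(1/\nu)\le C\nu^2$. By Eq.~(\ref{err}), $|\psi(0)|\le C\nu^2$.
\end{PROOF}

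Next we show that (H2) is forced by a modest requirement on the model. For $\rho>0$ and $1\le j\le R$, let $u^{(j)}$ be the solution that starts at $x$ after the $j$th rate law has been multiplied by $1+\rho$. Let $u^{(0)}$ be the unperturbed solution.

\begin{THEOREM}\label{t-conv}
Assume (H1).

(i) If (H2) holds and $|b|/\omega\le\rho\le c$, then $|u^{(j)}(t)|\le C\rho$ for $0\le t\le1/\omega$ and all $j\ge0$.

(ii) For every $\Lambda\ge1$ there are $\rho_0$ and $K$, depending only on $N$, $R$, $L$, and $\Lambda$, with the following property. If, for some $\rho\le\rho_0$, we have $|u^{(j)}(t)|\le\Lambda\rho$ for $0\le t\le1/\omega$ and all $j\ge0$, then (H2) holds.
\end{THEOREM}

\begin{PROOF}
Take $\omega=1$, and let $e_j$ be the $j$th unit vector, with $e_0=0$. Then $u=u^{(j)}$ solves
\[
  \dot u=b+Ju+B\bigl(n(u)+\rho\varphi_j(u)e_j\bigr).
\]
Under (H2), variation of constants and Lemma~\ref{l-exp} give $\sup|u|\le C\rho+C\sup|u|^2$ on any initial part of $[0,1]$ on which $|u|\le\frac12$. This proves (i).

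For (ii), let $j\ge1$ and $w=u^{(j)}-u^{(0)}$. Then $\dot w=Jw+B(\rho e_j+f)$ with $|f|\le C'\Lambda^2\rho^2$, where $C'$ depends only on $L$. Write $\hat w=\int_0^1\lambda e^{-\lambda t}w\,dt$, and define $\hat f$ likewise. Integration by parts and Eq.~(\ref{res}) give, for $\lambda\ge1$,
\[
  \hat w+e^{-\lambda}(I+GA)w(1)=\rho(1-e^{-\lambda})Ge_j+G\hat f .
\]
Hence
\[
  (1-e^{-\lambda})|Ge_j|\le4\Lambda+\|G\|\bigl(2L\Lambda e^{-\lambda}+C'\Lambda^2\rho\bigr).
\]
Sum over $j$. If $\rho_0$ is small and $\lambda$ exceeds a large constant $\omega'$, the last term is absorbed, and $\|G(\lambda)\|\le16R\Lambda$. For $1\le\lambda\le\omega'$ we use Eq.~(\ref{int}), whose factors are at most $2\omega'+1$ by (H1).
\end{PROOF}

\section{Balanced Fluxes}\label{s-bal}

From now on the kinetics are of mass-action type. Reaction $j$ has the reactant complex $\alpha_j$, which is the $j$th row of $A$.

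Let $\mathcal S$ be a set of species. An \emph{auxiliary network} on $\mathcal S$ has $R$ reactions. The reactant complex of the $j$th is $\alpha_j$ with the species outside $\mathcal S$ deleted. Its product is any complex made of species in $\mathcal S$. The original network is an example.

A flux vector $w\ge0$ on the auxiliary network is \emph{complex balanced} if the inflow equals the outflow at every complex~\cite{HJ}. Such a flux is a sum of constant fluxes around simple cycles of reactions. It is \emph{detailed balanced} if cycles of length two suffice. If $\Gamma^0$ is the stoichiometric matrix of the auxiliary network, we put
\[
  B^0_{ij}=\Gamma^0_{ij}w_j/x_i\quad(i\in\mathcal S),\qquad B^0_{ij}=0\quad(i\notin\mathcal S).
\]

\begin{THEOREM}\label{t-bal}
There are $\vartheta\in(0,\pi/2)$, $\eta_0>0$, and $K$, depending only on the complexes of the two networks, with the following property. Suppose that $w$ is complex balanced and that
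\begin{equation}\label{split}
  B=B^0(I+E)+B^1,\qquad \|E\|\le\eta_0 .
\end{equation}
If $\lambda\ne0$, $|\arg\lambda|\le\pi/2+\vartheta$, and $|\lambda|\ge K\|B^1\|$, then $\lambda$ is not an eigenvalue of $J$, and $\|G(\lambda)\|\le K$. If $w$ is detailed balanced, one can take $\vartheta=\pi/3$.
\end{THEOREM}

\begin{PROOF}
We first treat $B=B^0$, using Euclidean norms. Let $(\lambda-B^0A)\xi=B^0e$. We must show that $|\xi|\le C|e|$; the case $e=0$ then gives invertibility. The components of $\xi$ outside $\mathcal S$ vanish, so we regard $\xi$ as a vector indexed by $\mathcal S$.

Write $w$ as a sum of fluxes $d_k>0$ around distinct simple cycles. For a cycle $y_1\to\dots\to y_\ell\to y_{\ell+1}=y_1$ with index $k$, put
\[
  M_k\xi=\bigl(\ip{y_{l+1}-y_l}{\xi}\bigr)_{l=1}^\ell,\qquad
  a_k(\xi,\zeta)=-\sum_{l=1}^\ell\ip{y_l}{\xi}\,\overline{\ip{y_{l+1}-y_l}{\zeta}},
\]
and let $e_k$ be the restriction of $e$ to the reactions of the cycle. The sum does not change if $\ip{y_l}{\xi}$ is replaced by $\ip{y_l-y_1}{\xi}$. Hence
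\begin{equation}\label{form}
  |a_k(\xi,\zeta)|\le C|M_k\xi||M_k\zeta|,\qquad \re a_k(\xi,\xi)=\tfrac12|M_k\xi|^2 .
\end{equation}
For each species $i\in\mathcal S$ we add one more index $k$, with
\[
  d_k=|\lambda|x_i,\quad M_k\xi=\xi_i,\quad
  a_k(\xi,\zeta)=\frac{\lambda}{|\lambda|}\,\xi_i\bar\zeta_i,\quad e_k=0 .
\]
Multiplying the $i$th equation by $x_i\bar\zeta_i$ and summing, we obtain
\begin{equation}\label{weak}
  \sum_kd_ka_k(\xi,\zeta)=\sum_kd_k\,e_k\cdot\overline{M_k\zeta}\qquad\mbox{for all }\zeta .
\end{equation}

By Eq.~(\ref{form}), the values $a_k(\xi,\xi)$ of the cycles lie in a sector $|\arg|\le\vartheta_0<\pi/2$, and $\vartheta_0=0$ for cycles of length two. Fix $\vartheta<\pi/2-\vartheta_0$. Then the values of all the forms lie in a sector whose opening is bounded away from $\pi$. After multiplying Eq.~(\ref{weak}) by a number of modulus one, we may assume that $\re a_k(\xi,\xi)\ge c|M_k\xi|^2$ for every $k$.

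Number the indices so that $d_1\ge d_2\ge\cdots$. Let $\xi^{(k)}$ be the orthogonal projection of $\xi$ onto $V_k=\bigcap_{l<k}\ker M_l$. Thus $\xi^{(1)}=\xi$, and the intersection of all the kernels is zero. Take $\zeta=\xi^{(k)}$ in Eq.~(\ref{weak}). The terms with $l<k$ vanish on both sides, and we find
\[
  c\sum_{l\ge k}d_l|M_l\xi^{(k)}|^2
  \le C\bigl(|e|+|\xi-\xi^{(k)}|\bigr)\sum_{l\ge k}d_l|M_l\xi^{(k)}| .
\]
Since $d_l\le d_k$ in these sums, the Cauchy--Schwarz inequality gives
\[
  |M_k\xi^{(k)}|\le C\bigl(|e|+|\xi-\xi^{(k)}|\bigr),
\]
and the weights have disappeared. The map $M_k$ is injective on the orthogonal complement of $V_{k+1}$ in $V_k$, and only finitely many such maps and subspaces occur. Hence $|\xi^{(k)}-\xi^{(k+1)}|\le C|M_k\xi^{(k)}|$. Induction on $k$ yields $|\xi|\le C|e|$. Thus $G^0(\lambda)=(\lambda-B^0A)^{-1}B^0$ is bounded on the whole sector.

In the general case, let $(\lambda-BA)\xi=Be$ and put $e'=A\xi+e$. By Eqs.~(\ref{split}) and~(\ref{res}),
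\[
  \xi=G^0(e+Ee')+\lambda^{-1}(I+G^0A)B^1e' .
\]
So $|\xi|\le C|e|+C(\eta_0+\|B^1\|/|\lambda|)(|\xi|+|e|)$. The theorem follows if $\eta_0$ is small and $K$ is large.
\end{PROOF}

The proof is pure linear algebra, so reactions of rate zero may be adjoined to the network. This gives the following statement for catalytic and enzyme mechanisms, at any distance from equilibrium.

\begin{COROLLARY}\label{c-cat}
Suppose that each side of each reaction contains at most one molecule from a set $\mathcal S$ of intermediates. Suppose that the speed of $x$ is at most $\sigma$ and that $\sum_j|B_{ij}|\le\sigma$ for every species $i\notin\mathcal S$. Then (H2) holds for every positive $\omega\ge C\sigma$, where $C$ and $K$ depend only on the network.
\end{COROLLARY}

\begin{PROOF}
Adjoin the reactions $0\to X_i$ and $X_i\to0$ for $i\in\mathcal S$, with rate zero. Form the auxiliary network by deleting the species outside $\mathcal S$. Let $w=v(x)$ on the original reactions. Assign the flux $|F_i(x)|\le\sigma x_i$ to the adjoined reaction that cancels the net production of $X_i$. Then $w$ is balanced at every complex $X_i$, and therefore also at the complex $0$. Equation~(\ref{split}) holds with $E=0$ and $\|B^1\|\le\sigma$.
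\end{PROOF}

\section{Accuracy of the ILDM --- Closed Reactors}\label{s-closed}

Suppose that the mechanism has a positive equilibrium $x^*$ at which the flux $v(x^*)$ is complex balanced. This is the case for every closed isothermal reactor that obeys detailed balance. Let $\vartheta$ be the angle of Theorem~\ref{t-bal} for the network itself, and put $g=5/(2\sin\vartheta)$. Under detailed balance, $g<3$.

\begin{THEOREM}\label{t-closed}
Let a solution satisfy one of the following conditions for $0\le s\le t$.

(a) All components of $x^*$ and $x(s)$ lie in $[1/\Lambda,\Lambda]$, where $\Lambda$ is arbitrary.

(b) The state $x(s)$ lies within relative distance $\eta_1$ of $x^*$. Here $x^*$ is arbitrary, and $\eta_1>0$ depends only on the network.

Then there is a constant $C$, depending only on the network and, in case (a), on $\Lambda$, such that the following holds for all rate constants that have $x^*$ as a complex-balanced equilibrium. The speed of $x(t)$ is at most $C/t$. If $\omega\ge C/t$ and no eigenvalue of $DF(x(t))$ has modulus in $(\omega/g,\omega)$, then $x(t)$ lies within relative distance
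\begin{equation}
  \frac{C}{(\omega t)^2}
\end{equation}
of the ILDM that eliminates the eigenvalues of modulus at least $\omega$. It lies equally close to an attracting, locally invariant manifold of the same dimension.
\end{THEOREM}

The condition on the eigenvalues only selects $\omega$. Since there are $N$ eigenvalues, every interval $[\omega_1,g^N\omega_1]$ contains an admissible value.

\begin{PROOF}
Let $\eta>0$ be small. The constants in the first three steps do not depend on $\eta$ unless this is indicated.

\noindent\textbf{Step 1. The fast cycles are nearly balanced.}
Consider case (a). Write $v(x^*)$ as a sum of fluxes $d_k$ around simple cycles, of length two under detailed balance. Put $\xi_i=\log(x_i/x_i^*)$ and $H=\sum_ix_i(\xi_i-1)$, so that $\nabla H=\xi$. With $p_l=\ip{y_l}{\xi}$, a cycle contributes
\[
  d_k\sum_le^{p_l}(p_{l+1}-p_l)
  =-d_k\sum_l\bigl(e^{p_{l+1}}-e^{p_l}-e^{p_l}(p_{l+1}-p_l)\bigr)
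\]
to $\dot H$. Hence
\begin{equation}\label{diss}
  \dot H\le-c\sum_kd_k|M_k\xi|^2 .
\end{equation}

Let $\ell$ be the number of simple cycles of the network. One of the intervals $[\eta^{-3l}/t,\ \eta^{-3l-3}/t)$, $0\le l\le\ell$, contains no $d_k$. Call it $[\sigma,\sigma/\eta^3)$, and call a cycle fast if $d_k\ge\sigma/\eta^3$. Let $\Pi$ be the orthogonal projection onto the span of the reaction vectors of the fast cycles. Put $T=\eta/\sigma\le t$. By Eq.~(\ref{diss}) and the boundedness of $H$, we have $\int_0^t|\Pi\xi|^2\,ds\le C\eta^3/\sigma$. So there is a time $t_0\in[t-T,t-T/2]$ with $|\Pi\xi(t_0)|\le C\eta$.

The function $H$ is uniformly convex on the box and does not increase in time. Moreover, $|(I-\Pi)\dot x|\le C\sigma$. For $t_0\le s\le t$, therefore,
\begin{align*}
  c|x(s)-x(t_0)|^2
  &\le H(x(s))-H(x(t_0))-\ip{\xi(t_0)}{x(s)-x(t_0)}\\
  &\le C\eta+C\sigma T\le C\eta .
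\end{align*}
Thus the solution stays within relative distance $C\eta^{1/2}$ of $x(t)$ during $[t-T/2,t]$, and $|\Pi\xi(t)|\le C\eta^{1/2}$.

Give each fast cycle the constant flux $d_ke^{\ip{y_1}{\xi(t)}}$, and let $w$ be the sum of these fluxes. Around a fast cycle, the numbers $\ip{y_l}{\xi(t)}$ differ by at most $C\eta^{1/2}$. So Eq.~(\ref{split}) holds at $x(t)$ with a diagonal matrix $E$ and
\begin{equation}\label{EB}
  \|E\|\le C\eta^{1/2},\qquad\|B^1\|\le C\sigma .
\end{equation}
In case (b), the same confinement and Eq.~(\ref{EB}) hold with $\eta_1=\eta$, $\sigma=1/t$, $T=\eta/\sigma$, $w=v(x^*)$, and $B^1=0$. In both cases $\sigma\le C_\eta/t$.

\noindent\textbf{Step 2. The hypotheses hold at $x(t)$.}
By Theorem~\ref{t-bal}, there is a constant $C_1$ such that $\|G(\lambda)\|\le K$ for real $\lambda\ge C_1\sigma$, and every eigenvalue with $|\lambda|\ge C_1\sigma$ satisfies $\re\lambda\le-|\lambda|\sin\vartheta$. Let $\omega\ge C_1\sigma/\sin\vartheta$, and suppose that no eigenvalue has modulus in $(\omega/g,\omega)$. Then (H1) and (H2) hold for the rate $\omega\sin\vartheta$, with $\theta=\min(\frac15,\sin\vartheta)$.

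\noindent\textbf{Step 3. The speed.}
There is such a rate $\omega$ below $C_2\sigma$. Take $\eta\le1/C_2$, so that $T\le1/\omega$. Lemma~\ref{l-exp} then gives
\[
  \sup_{0\le\tau\le T}\|e^{\tau J}\|\le C,\qquad\int_0^T\|e^{\tau J}B\|\,d\tau\le C .
\]
Let $u(s)$, $0\le s\le T/2$, be the solution on $[t-T/2,t]$ in the relative variables at $x(t)$. The function $z=s\dot u$ satisfies $\dot z=Jz+\dot u+BDn(u)z$ and $z(0)=0$. Variation of constants and an integration by parts give
\[
  z(s)=u(s)-e^{sJ}u(0)+\int_0^se^{(s-\tau)J}B\bigl(Au+Dn(u)z\bigr)\,d\tau .
\]
Hence $\sup|z|\le C+C\eta^{1/2}\sup|z|$. We now fix $\eta$ so small that the last term is absorbed. The speed of $x(t)$ is then at most $C/T\le C/t$.

\noindent\textbf{Step 4. Conclusion.}
The bound of Step~3 applies at every time in $[t/2,t]$. Take $\nu=C/(\omega t)$. If $\omega t$ is large, the time interval of Corollary~\ref{c-traj} lies in $[t/2,t]$, and Step~2 supplies (H1) and (H2). The corollary completes the proof.
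\end{PROOF}

\section{The Michaelis--Menten--Henri Model}\label{s-MMH}

The mechanism is $S+E\rightleftharpoons C\to E+\mbox{product}$. Let $s$, $e$, and $c$ be the concentrations of $S$, $E$, and $C$, and let $v_1$, $v_{-1}$, and $v_2$ be the rates of binding, unbinding, and product formation. The product does not affect the other species and is omitted.

Let $\sigma$ be the speed of an arbitrary positive state, and put $\mu=\min(e,c)$. The equations for $s$, $e$, and $c$ give
\[
  |v_1-v_{-1}|\le\sigma s,\qquad |v_1-v_{-1}-v_2|\le\sigma\mu,\qquad v_2\le\sigma(s+\mu).
\]
In the auxiliary network we replace the last reaction by $C\to S+E$. If $s\ge\mu$, take
\[
  w_1=v_{-1}+v_2,\qquad w_{-1}=v_{-1},\qquad w_2=v_2 .
\]
If $s<\mu$, take $w_1=w_{-1}=v_{-1}$ and $w_2=0$. In both cases $w$ is complex balanced and $\|B-B^0\|\le3\sigma$. By Theorem~\ref{t-bal}, (H2) holds with an absolute constant $K$ once $\omega/\sigma$ exceeds an absolute constant.

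The eigenvalues of the Jacobian are $0$ and two negative numbers $\lambda_f\le\lambda_s$. Hypothesis (H1) holds with $\omega=|\lambda_f|$ and $\theta=\frac15$ if $\lambda_f/\lambda_s\ge\frac52$. We arrive at the following statement.

\begin{COROLLARY}
There are absolute constants $\nu_0$ and $C$ such that, for all rate constants and all positive states with $\lambda_f/\lambda_s\ge\frac52$ and $\nu=\sigma/|\lambda_f|\le\nu_0$, Theorem~\ref{t-main} applies and $|h(0)-\psi(0)|\le C\nu^2$.
\end{COROLLARY}

The one bound covers excess of substrate, excess of enzyme, rapid equilibrium, and the transitions between these regimes.

\section{A Mechanism with a Spurious ILDM}\label{s-ghost}

Consider the following nine reactions. Their rate constants are given in parentheses.
\[
\begin{array}{ll}
  Y\to0\quad(1), & \\[0.5ex]
  2Y+Z_1\to2Y+X_1\quad(\eps^{-2}), & Z_1+Z_2\to Z_1+X_2+2Z_2\quad(\eps^{-3}),\\[0.5ex]
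  X_1+Z_1\to2Z_1\quad(\eps^{-2}), & X_2+Z_2\to0\quad(\eps^{-2}),\\[0.5ex]
  0\to Z_1\quad(4), & 0\to Z_2\quad(3),\\[0.5ex]
  Z_1\to0\quad(\eps^{-1}), & Z_2\to0\quad(\eps^{-1}).
\end{array}
\]
Let the concentrations be $y$, $x_j$, and $\eps z_j$. The kinetics equations are
\begin{equation}\label{ghost}
  \dot y=-y,\qquad
  \eps\dot x_j=z_j(\rho_j-x_j),\qquad
  \eps\dot z_j=s_j\dot x_j+a_j-z_j,\qquad j=1,2,
\end{equation}
where
\[
  \rho_1=y^2,\quad s_1=-1,\quad a_1=4,\qquad \rho_2=z_1,\quad s_2=1,\quad a_2=3 .
\]
Each pair $(x_j,z_j)$ differentiates its input $\rho_j$. So $z_2$ records a second derivative, which is the first quantity that the ILDM gets wrong.

\begin{THEOREM}\label{t-ghost}
There is an $\eta>0$ such that the following holds whenever each of the nine rate constants is multiplied by a factor in $[1-\eta,1+\eta]$.

(i) For small $\eps$, the one-dimensional ILDM contains a curve over $0.9\le y\le1.1$ on which $x_j$ and $z_j$ have positive limits as $\eps\downarrow0$. On this curve the speed and one eigenvalue are $\mathcal O(1)$. The other four eigenvalues are real and less than $-c/\eps$.

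(ii) For every $\Lambda$ and all sufficiently small $\eps$, no solution has $x_1$, $x_2$, $z_1$, and $z_2$ in $[1/\Lambda,\Lambda]$ while $y$ decreases from $1.1$ to $0.9$.
\end{THEOREM}

\begin{PROOF}
We first take all factors equal to one. The Jacobian is block triangular. One eigenvalue is $-1$. Write $v=\dot x_j$ and $w=\dot z_j$ for the components of the vector field, and drop the index $j$. The eigenvalues of the $j$th block are $\mu/\eps$, where
\begin{equation}\label{char}
  \mu^2+(z+1-sv/z)\mu+z=0 .
\end{equation}

The vector field lies in the eigenspace of $-1$ if and only if $(DF)F=-F$. We differentiate Eq.~(\ref{ghost}) along the vector field and put $\dot v=-v$ and $\dot w=-w$. The resulting conditions are
\[
  w=-\frac{sv}{1-\eps},\qquad z=a+\frac{sv}{1-\eps},\qquad x=\rho-\frac{\eps v}{z},\qquad
  v=\dot\rho+\frac{\eps v}{z}\Bigl(1+\frac wz\Bigr),
\]
with $\dot\rho_1=-2y^2$ and $\dot\rho_2=w_1$. By the Implicit Function theorem they have a solution for small $\eps$. Up to $\mathcal O(\eps)$, it is given by $v_1=w_1=v_2=-2y^2$, $w_2=2y^2$, and
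\begin{equation}\label{gILDM}
  x_1=y^2,\qquad z_1=x_2=4+2y^2,\qquad z_2=3-2y^2 .
\end{equation}
These values are positive for $0.9\le y\le1.1$. At $\eps=0$, Eq.~(\ref{char}) becomes $\mu^2+(z+a/z)\mu+z=0$. Its roots are negative and distinct, because $z_1>4$ and $z_2<a_2$. This proves (i).

Suppose that (ii) fails along a sequence $\eps\downarrow0$. We start each solution at $y=1.1$, so $y(t)$ is the same for all of them. By Eq.~(\ref{ghost}),
\[
  s_j(\rho_j-x_j)=\eps^2\frac{d}{dt}\log z_j+\eps\Bigl(1-\frac{a_j}{z_j}\Bigr),\qquad
  z_j-a_j-s_j\dot x_j=-\eps\dot z_j .
\]
Since $z_j$ is bounded above and below, both right members tend to zero in the sense of distributions. We obtain successively, in that sense,
\begin{equation}\label{gtrue}
  x_1\to y^2,\qquad z_1\to4+2y^2,\qquad x_2\to4+2y^2,\qquad z_2\to3-4y^2 .
\end{equation}
The last limit is negative for $y\ge0.9$, whereas $z_2>0$. This contradiction proves (ii).

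With general factors, the system becomes
\[
  \dot y=-ky,\qquad \eps\dot x_j=z_j(k_j\rho_j-k_j'x_j),\qquad
  \eps\dot z_j=s_j\dot x_j+l_ja_j-l_j'z_j .
\]
The same computations apply, with $(DF)F=-kF$ in (i) and, in (ii), a subsequence along which the factors converge. The limits in Eqs.~(\ref{char})--(\ref{gtrue}) depend continuously on the factors, and we have used only strict inequalities between them. The conclusions therefore persist for small $\eta$.
\end{PROOF}

The mechanism satisfies (H1) with $\omega=c/\eps$, and $\nu=\mathcal O(\eps)$ on its ILDM. Theorem~\ref{t-main} would thus be false without (H2).

\section{Discussion}\label{s-disc}

\subsection{The Size of the Gap}

The factor two in (H1) cannot be lowered. The mass-action system
\[
  \dot x_1=1-x_1,\qquad \dot x_2=x_1^2-2x_2
\]
has the eigenvalues $-1$ and $-2$, and (H2) holds near the equilibrium $(1,\frac12)$. Put $y=x_1-1$ and $z=x_2-\frac12$. The ILDM is $z=2y+\frac32y^2$, and its speed is of order $|y|$. The invariant curves over $y>0$ are $z=2y+y^2(\mathrm{const}-\log y)$. None of them satisfies Eq.~(\ref{err}) as $y\downarrow0$.

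Above the factor two, a larger gap is not required. The small quantity is the speed divided by $\omega$. The ratio of the eigenvalues enters through Corollary~\ref{c-ratio}, as a bound on the speed.

\subsection{Conserved Quantities}

Conservation laws produce zero eigenvalues, which (H1) counts as slow. They need not be eliminated first. Since $\ran Q\subset\ran J\subset\ran B$, the points $p+h(p)$ and $p+\psi(p)$ have the same values of all stoichiometric invariants. The ILDM is therefore compared with the invariant manifold at the same element composition.

\subsection{Limits of the Results}

The invariant manifolds of Theorem~\ref{t-main} are local and not unique. Corollary~\ref{c-traj} and Theorem~\ref{t-closed} apply along entire trajectories, but we have not joined the local manifolds into a global one. The constants could be computed from the proofs, but they grow at least exponentially with the size of the network. Theorem~\ref{t-closed} allows either a large distance from equilibrium or widely different concentrations. When both occur, (H2) has to be verified, by computation or by means of Theorem~\ref{t-bal}. Finally, Theorem~\ref{t-conv} shows that (H2) is necessary for stability under changes of the rate constants. It does not exclude that the ILDM is accurate in a particular mechanism that violates (H2).

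\end{document}
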